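\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Sob}{\mathcal S_1}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\into}{\int_\Omega}

\begin{document}
\title[The best constant for mean curvature problems]{The best smallness constant for non-parametric mean curvature problems with nonlinear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous Dirichlet problem for graphs with mean curvature $h(u)f$, where $f\ge0$ and $h\ge0$ is continuous and possibly singular at zero. Giachetti, Oliva and Petitta found a bounded solution when $\Sob\|f\|_{L^N}\limsup_{s\to\infty}h(s)<1$, where $\Sob$ is the Sobolev constant. We replace the upper limit by the lower mean $h_*$ of $h$ over long intervals, and the norm by the isoperimetric ratio of $f$, with no growth condition on $h$. For bounded data we then determine the best constant for every $h$. Either all bounded data are admissible, and we characterize the nonlinearities for which this happens, or the best constant is exactly $(\Sob h_*)^{-1}$.
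\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with nonnegative bounded solutions of
\begin{equation}\label{pb}
\begin{cases}
\displaystyle-\dive\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout the paper $0\le f\in L^1(\Omega)$, and $h:[0,\infty)\to[0,\infty]$ is continuous and finite on $(0,\infty)$.

The flux in \eqref{pb} has modulus at most one. Hence for $h\equiv1$ there can be a solution only if
\[
\Lambda(f):=\sup\left\{\frac1{P(E)}\int_Ef\ :\ E\subseteq\Omega,\ |E|>0\right\}
\]
is at most one, where $P$ is the perimeter in $\R^N$. The strict inequality is the non-extremal condition under which Giaquinta \cite{Gia} and Giusti \cite{Giu} solved that problem; see \cite{LC,FS} for measure data. The H\"older and isoperimetric inequalities give
\begin{equation}\label{norms}
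\Lambda(f)\le\Sob\|f\|_{L^N(\Omega)},\qquad \Lambda(f)\le\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)},
\end{equation}
with $\Sob=(N\omega_N^{1/N})^{-1}$ and $\tilde{\mathcal S}_1=((N-1)\omega_N^{1/N})^{-1}$.

For right-hand sides depending on $u$, lower and upper solutions in $BV$ were developed by Le \cite{Le} and by Obersnel and Omari \cite{OO1}. Minimal solutions for increasing nonlinearities are studied in \cite{MV}, and absorption terms in \cite{OPS}. Conditions on the lower limit of the primitive of the nonlinearity, treated by one-dimensional barriers, appear in \cite{FGZ} for the Laplacian and in the work of Obersnel and Omari \cite{OO1,OO2} for the curvature operator.

Our starting point is the theorem of Giachetti, Oliva and Petitta \cite[Theorem 4.3]{GOP}. It gives a bounded solution if $f>0$, $h(0)\ne0$, $h(s)\le cs^{-\gamma}$ near zero, and
\begin{equation}\label{old}
\|f\|_{L^N(\Omega)}<\frac1{\Sob h(\infty)},\qquad h(\infty):=\limsup_{s\to\infty}h(s)<\infty .
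\end{equation}
They also treat $f\ge0$ and $f\in L^{N,\infty}(\Omega)$ with a weaker notion of solution, and they show that the constant is sharp for $h\equiv1$. For the $1$-Laplacian, Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} later removed the growth condition at zero and obtained solutions in $BV(\Omega)$, noting that their method adapts to the curvature operator. Their smallness condition for data in $L^N(\Omega)$ is still \eqref{old}.

The purpose of this paper is to find the quantity that should take the place of $h(\infty)$. It is the \emph{lower mean}
\begin{equation}\label{mean}
h_*:=\sup_{L>0}\ \inf_{a>0}\ \frac1L\int_a^{a+L}h(s)\,ds ,
\end{equation}
which satisfies
\[
\liminf_{s\to\infty}h(s)\ \le\ h_*\ \le\ \liminf_{s\to\infty}\frac1s\int_1^sh\ \le\ h(\infty).
\]
Each of these inequalities can be strict. We prove the following.
\begin{itemize}
\item Problem \eqref{pb} has a bounded solution in $BV(\Omega)$ whenever $\Lambda(f)<1/h_*$ (Theorem \ref{main}).
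\item If $\inf h>0$, then $(\Sob h_*)^{-1}$ is the best constant in \eqref{old}. This holds for each such $h$ (Theorem \ref{nonex}).
\item For arbitrary $h$, the best constant for bounded data is either $(\Sob h_*)^{-1}$ or $+\infty$, and three explicit conditions on $h$ decide which (Corollary \ref{best}).
\end{itemize}
As far as we know, the threshold $h_*$ and its optimality are new. For unbounded data the answer is complete if $\inf h>0$ or if $h$ is Lipschitz near infinity. Remark \ref{open} says what is left open.

Sections \ref{s2} and \ref{s3} collect the tools and a variational description of the problem with a given right-hand side. Section \ref{s4} contains the existence theorem, and Section \ref{s5} determines the best constant. In Section \ref{s6} we deduce a necessary and sufficient condition for decreasing $h$, discuss equality in \eqref{old}, and give examples.

\subsection*{Notation}
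The set $\Omega\subset\R^N$, $N\ge2$, is open, bounded and connected, with Lipschitz boundary. The unit ball has volume $\omega_N$, and $\|f\|_{L^{N,\infty}}=\sup_{t>0}t|\{f>t\}|^{1/N}$. We write $\vee$ and $\wedge$ for maximum and minimum, and we agree that $1/0=\infty$, $1/\infty=0$ and $\infty\cdot0=0$. Integrals on $\partial\Omega$ are taken with respect to $\mathcal H^{N-1}$. Subsequences are not relabelled.

\section{Basic tools}\label{s2}

\subsection{The area functional}
Our reference for $BV$ functions is \cite{AFP}. For $v\in X:=BV(\Omega)\cap L^\infty(\Omega)$ we write $Dv=\nabla v\,dx+D^sv$ and $\sqrt{1+|Dv|^2}=\sqrt{1+|\nabla v|^2}\,dx+|D^sv|$, and we set
\[
\|v\|=\into|Dv|+\int_{\partial\Omega}|v|,\qquad \A(v)=\into\sqrt{1+|Dv|^2}-|\Omega|+\int_{\partial\Omega}|v| .
\]
If $v$ is extended by zero, then $\|v\|=|Dv|(\R^N)$ and $\A(v)=\int_{\R^N}(\sqrt{1+|Dv|^2}-1)$. The functional $\A$ is nonnegative, convex and lower semicontinuous in $L^1$, and $|\A(v)-\A(w)|\le\|v-w\|$. Moreover,
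\begin{align}
\A(v\vee w)+\A(v\wedge w)&\le\A(v)+\A(w),\label{sub}\\
\A(T(v))+\A(v-T(v))&\le\A(v),\label{cut}
\end{align}
where $T(s)=(s-t)^+\wedge\delta$ with $t\ge0$ and $0<\delta\le\infty$. Both are equalities for smooth compactly supported functions on $\R^N$. They extend to $X$ by mollification, which does not increase the area, and by semicontinuity. In particular $\A(v^+)\le\A(v)$.

Since $\sqrt{1+p^2}\ge\sigma p+1-\sigma^2$ for $0\le\sigma\le1$, we have
\begin{equation}\label{low}
\A(v)\ge\sigma\|v\|-\sigma^2|\{\nabla v\ne0\}|\qquad(0\le\sigma\le1).
\end{equation}
Recall that $\nabla v=0$ a.e.\ on each level set of $v$. Finally, the coarea formula and the Sobolev inequality give, for $v\ge0$,
\begin{equation}\label{sob}
\into fv\le\Lambda(f)\|v\|,\qquad\|v\|_{L^{N/(N-1)}(\Omega)}\le\Sob\|v\| .
\end{equation}

\subsection{The Anzellotti pairing}
Let $\mathcal Z$ be the set of fields $z\in L^\infty(\Omega)^N$ with $|z|\le1$ and $\dive z\in L^1(\Omega)$. We use the following facts from \cite{An}, for $z\in\mathcal Z$ and $v\in X$. The distribution $(z,Dv)=\dive(vz)-v\dive z$ is a measure with $|(z,Dv)|\le|Dv|$. Its absolutely continuous part is $z\cdot\nabla v$, and it equals $z\cdot Dv$ on any open set where $z$ is continuous. There is a normal trace $[z,\nu]$ on $\partial\Omega$, with $|[z,\nu]|\le1$, such that
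\begin{equation}\label{green}
\into v\dive z+\into(z,Dv)=\int_{\partial\Omega}v[z,\nu].
\end{equation}
By the Cauchy--Schwarz inequality in $\R^{N+1}$,
\begin{equation}\label{fen}
(z,Dv)\le\sqrt{1+|Dv|^2}-\sqrt{1-|z|^2}\qquad\text{as measures}.
\end{equation}
Equality holds exactly when $z=\nabla v/\sqrt{1+|\nabla v|^2}$ a.e.\ and $(z,Dv)^s=|D^sv|$.

\section{The case of a given integrable right-hand side}\label{s3}

\begin{defin}\label{defg}
Let $g\in L^1(\Omega)$. A nonnegative $u\in X$ \emph{solves the problem with datum $g$} if there is $z\in\mathcal Z$ such that $-\dive z=g$ and
\begin{align}
&(z,Du)=\sqrt{1+|Du|^2}-\sqrt{1-|z|^2}\quad\text{as measures in }\Omega,\label{pair}\\
&u(1+[z,\nu])=0\quad\mathcal H^{N-1}\text{-a.e. on }\partial\Omega.\label{bdry}
\end{align}
\end{defin}

The next lemma is an instance of convex duality; compare \cite{LC}. We prove it in the form that we need.

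\begin{lemma}\label{dual}
Let $g\in L^1(\Omega)$ and $0\le u\in X$, and consider the inequality
\begin{equation}\label{vi}
\A(v)-\A(u)\ge\into g(v-u).
\end{equation}
\begin{itemize}
\item[(a)] $u$ solves the problem with datum $g$ if and only if \eqref{vi} holds for all $v\in X$.
\item[(b)] If some $z\in\mathcal Z$ satisfies \eqref{pair} and $-\dive z\ge g$, then \eqref{vi} holds for all $v\in X$ with $v\ge u$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z\in\mathcal Z$ satisfies \eqref{pair}, then \eqref{fen} and \eqref{green} give
\[
\A(v)-\A(u)\ge-\into(v-u)\dive z+\int_{\partial\Omega}\big(|v|-u+[z,\nu](v-u)\big).
\]
The last integrand is nonnegative if $v\ge u$, and also if \eqref{bdry} holds. This proves (b) and one half of (a).

Conversely, assume \eqref{vi} for all $v\in X$, and put $e=\A(u)+|\Omega|-\into gu$. The choice $v=2u$ gives $\into gu\le\|u\|$, so $e\ge0$. For $\varphi\in C_c^\infty(\Omega)$ and $t\in\R$ we have
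\[
te+\into g\varphi\le\into\sqrt{t^2+|\nabla\varphi|^2}.
\]
Indeed, for $t>0$ this is \eqref{vi} with $v=\varphi/t$. It follows for $t=0$ by continuity, and for $t<0$ because $e\ge0$.

By the Hahn--Banach theorem in $L^1(\Omega;\R^{N+1})$ there is $(z_0,z)$ with $z_0^2+|z|^2\le1$, $\into z_0=e$ and $\into z\cdot\nabla\varphi=\into g\varphi$ for all $\varphi$. Thus $-\dive z=g$, and by \eqref{green}
\[
\into\sqrt{1+|Du|^2}+\int_{\partial\Omega}u=\into z_0+\into(z,Du)-\int_{\partial\Omega}u[z,\nu].
\]
Since $z_0\le\sqrt{1-|z|^2}$ and $[z,\nu]\ge-1$, inequality \eqref{fen} forces \eqref{pair} and \eqref{bdry}.
\end{proof}

\section{Existence for a general nonlinearity}\label{s4}

\begin{defin}\label{defh}
Let $0\le u\in X$ be such that $g:=h(u)f\in L^1(\Omega)$. We call $u$ a \emph{solution} of \eqref{pb} if it solves the problem with datum $g$. We call it a \emph{supersolution} if \eqref{vi} holds for all $v\in X$ with $v\ge u$.
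\end{defin}

\begin{remark}
Solutions in this sense are bounded and satisfy \cite[Definition 4.1]{GOP}. In addition they belong to $BV(\Omega)$, whatever the singularity of $h$. When $f$ vanishes somewhere, the equation holds without the factor $\chi^*_{\{u>0\}}$ of \cite[Definition 5.1]{GOP}.
\end{remark}

\begin{theorem}\label{main}
Let $0\le f\in L^1(\Omega)$ satisfy
\begin{equation}\label{cond}
\Lambda(f)<\frac1{h_*}.
\end{equation}
Then problem \eqref{pb} has a solution, and it has a smallest one. If $h(0)\neq0$ and $f\not\equiv0$, every solution is positive a.e.\ in $\Omega$.
\end{theorem}

By \eqref{norms}, this contains the existence statements of \cite[Theorems 4.3, 5.2 and 5.3]{GOP}. We first reduce the proof to finding a supersolution.

\subsection{Supersolutions and minimal solutions}
Condition \eqref{cond} is not used in this subsection. By \eqref{sub}, every supersolution $w$ satisfies
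\begin{equation}\label{star}
\A(v)-\A(v\wedge w)\ge\A(v\vee w)-\A(w)\ge\into h(w)f(v-w)^+\qquad\text{for all }v\in X.
\end{equation}

\begin{lemma}\label{comp}
Let $h_n=h\wedge k_n$ with $n\le k_n\le\infty$. Let $u_n\le b$ be solutions of \eqref{pb} with $h_n$ in place of $h$, where $b$ is a constant. Then a subsequence converges a.e.\ to a solution of \eqref{pb}.
\end{lemma}

\begin{proof}
Put $g_n=h_n(u_n)f$. We take $v=b$ in \eqref{vi}, in the spirit of \cite{MOP}, and then $v=u_n+1$. This gives
\[
\A(u_n)\le bP(\Omega),\qquad\into g_n\le P(\Omega).
\]
Hence a subsequence converges a.e.\ to some $u\in X$. Then $g_n\to g:=h(u)f$ a.e., and $g\in L^1(\Omega)$ by Fatou's lemma.

For every small $\delta>0$ we have $g_nu_n\le\delta g_n+bf\max_{[\delta,b]}h$. So $g_nu_n$ is equi-integrable and converges to $gu$ in $L^1(\Omega)$. Fatou's lemma and the semicontinuity of $\A$ now give \eqref{vi} for $v\ge0$. The general case follows because $\A(v)-\into gv\ge\A(v^+)-\into gv^+$. We conclude by Lemma \ref{dual}.
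\end{proof}

The next lemma is the method of supersolutions (cf.\ \cite{Le,OO1}) in our setting.

\begin{lemma}\label{super}
If $w$ is a supersolution, there is a solution $u\le w$.
\end{lemma}

\begin{proof}
The function $w$ is also a supersolution for $h\wedge n$. By Lemma \ref{comp} we may therefore assume that $h$ is bounded. Set
\[
H(x,s)=\int_0^sh(t^+\wedge w(x))\,dt,\qquad J(v)=\A(v)-\into fH(x,v).
\]
By the direct method, $J$ has a minimizer $u$ on $\{v\in X:0\le v\le w\}$. We have $J(v^+)\le J(v)$, and $J(v\wedge w)\le J(v)$ by \eqref{star}. So $u$ minimizes $J$ on $X$. By convexity, for $v\in X$ and $0<t<1$,
\[
\A(v)-\A(u)\ge\frac1t\into f\big(H(x,u+t(v-u))-H(x,u)\big).
\]
Letting $t\to0$ we obtain \eqref{vi} with $g=h(u)f$.
\end{proof}

\begin{lemma}\label{minimal}
If \eqref{pb} has a solution, it has a smallest one. This is radial if $\Omega$ is a ball centred at the origin and $f$ is radial.
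\end{lemma}

\begin{proof}
We first show that the minimum $w$ of two supersolutions $w_1,w_2$ is a supersolution. Let $0\le\varphi\in X$, $0<t<1$ and $v=w+t\varphi$. Apply \eqref{star} to $v$ and $w_1$, and then to $v\wedge w_1$ and $w_2$. Together with convexity this gives
\[
\A(w+\varphi)-\A(w)\ge\frac{\A(v)-\A(w)}t\ge\int_{\{w_1\le w_2\}}h(w_1)f\varphi+\int_{\{w_2<w_1\}}h(w_2)f\Big(\varphi\wedge\frac{w_1-w_2}t\Big).
\]
The right-hand side tends to $\into h(w)f\varphi$ as $t\to0$.

Now fix a constant $b$ such that there are solutions below $b$. By Lemma \ref{comp}, one of them, $u_0$, has the least integral. If $u$ is any solution, Lemma \ref{super} gives a solution below $u_0\wedge u$, and therefore $u_0\le u$. The smallest solution is unique, so it is invariant under the symmetries of the problem.
\end{proof}

\begin{lemma}\label{pos}
If $h(0)\ne0$ and $f\not\equiv0$, every solution $u$ is positive a.e.
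\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^1(\Omega)$ and $\xi\in C_c^1(\Omega)^N$. By \eqref{star}, $\A(t\varphi\wedge u)\le\A(t\varphi)\le\frac{t^2}2\into|\nabla\varphi|^2$. For small $t>0$ we apply \eqref{fen} to $z=t\xi$ and $v=t\varphi\wedge u$, and divide by $t^2$:
\[
-\into\Big(\varphi\wedge\frac ut\Big)\dive\xi\le\frac12\into|\nabla\varphi|^2+\into|\xi|^2 .
\]
Letting $t\to0$ shows that $\varphi\chi_{\{u>0\}}\in H^1(\Omega)$. Hence $\chi_{\{u>0\}}$ belongs to $H^1_{\rm loc}(\Omega)$ and is constant. If $u\equiv0$, then $z=0$ and $h(0)f=0$, which is excluded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We look for a supersolution with values in an interval on which $h$ has small mean. Given $a,\ell>0$, put $H(s)=\int_a^{a+s}h$. Let $w$ be a minimizer, given by the direct method, of
\begin{equation}\label{obst}
\A(v)-\into fH(v)\qquad\text{on }\{v\in X:0\le v\le\ell\}.
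\end{equation}
Set $m(t)=|\{w>t\}|$. As in Lemma \ref{super},
\begin{equation}\label{viw}
\A(v)-\A(w)\ge\into h(a+w)f(v-w)
\end{equation}
for every $v\in X$ such that $0\le w+t(v-w)\le\ell$ for small $t>0$. Adding $a$ to a nonnegative function increases $\A$ by $aP(\Omega)$. Therefore
\begin{equation}\label{crit}
\|w\|_{L^\infty(\Omega)}<\ell\quad\Longrightarrow\quad a+w\text{ is a supersolution.}
\end{equation}

The following estimate combines F.~Riesz's rising sun lemma with a level set argument of Stampacchia type.

\begin{lemma}\label{key}
Let $0<\lambda<1/\Lambda(f)$ and $c=\Sob/(1-\lambda\Lambda(f))$. If
\begin{equation}\label{quant}
\int_a^{a+\ell}(\lambda-h)>\lambda(N+1)c\,|\Omega|^{1/N},
\end{equation}
then $\|w\|_{L^\infty(\Omega)}<\ell$.
\end{lemma}

\begin{proof}
Let $\Psi(s)=\lambda s-H(s)$, and consider the compact set
\[
G=\{t\in[0,\ell]:\ \Psi(t)\le\Psi(s)\text{ for all }s\in[t,\ell]\}.
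\]
If $0\le y\le\Psi(\ell)$, the largest $t\in[0,\ell]$ with $\Psi(t)=y$ belongs to $G$. Also $0\le\Psi'\le\lambda$ on $G\setminus\{\ell\}$. Hence $\lambda|G|\ge\Psi(\ell)$, and by \eqref{quant}
\begin{equation}\label{Gbig}
|G|>(N+1)c\,|\Omega|^{1/N}.
\end{equation}

Let $t\in G$ and $w_t=(w-t)^+$. By the definition of $G$ we have $H(w)-H(w\wedge t)\le\lambda w_t$. Using \eqref{low} with $\sigma=1$, then \eqref{cut}, the minimality of $w$ and \eqref{sob}, we find
\[
\|w_t\|-m(t)\le\A(w_t)\le\A(w)-\A(w\wedge t)\le\lambda\into fw_t\le\lambda\Lambda(f)\|w_t\|.
\]
The H\"older and Sobolev inequalities then give
\begin{equation}\label{yy}
y(t):=\into w_t\le\Sob m(t)^{1/N}\|w_t\|\le c\,m(t)^{\frac{N+1}N}\qquad\text{for }t\in G.
\end{equation}

Suppose that $\|w\|_{L^\infty(\Omega)}=\ell$. Then $y$ is positive and decreasing on $[0,\ell)$, with $y'=-m$ a.e. By \eqref{yy},
\[
-\big(y^{\frac1{N+1}}\big)'\ge\frac1{N+1}\,c^{-\frac N{N+1}}\qquad\text{a.e. on }G.
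\]
We integrate from $t_0=\min G$ to $\ell$ and use \eqref{yy} at $t_0$:
\[
|G|\le(N+1)c^{\frac N{N+1}}y(t_0)^{\frac1{N+1}}\le(N+1)c\,|\Omega|^{1/N}.
\]
This contradicts \eqref{Gbig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h_*<\lambda'<\lambda<1/\Lambda(f)$. By \eqref{mean}, for every $\ell>0$ there is $a>0$ with $\int_a^{a+\ell}(\lambda-h)>(\lambda-\lambda')\ell$. So \eqref{quant} holds when $\ell$ is large. Lemma \ref{key} and \eqref{crit} provide a supersolution, and Lemmas \ref{super}, \ref{minimal} and \ref{pos} complete the proof.
\end{proof}

\section{The best constant}\label{s5}

Two more quantities attached to $h$ enter here:
\[
K:=\sup_{b>0}\int_{(b-1)^+}^b\Big(\int_s^bh\Big)^{-1/2}ds,\qquad D_\lambda(s):=\sup_{t\ge s}\int_s^t(\lambda-h)\quad(\lambda,s>0).
\]
The first is a uniform version of the integral in V\'azquez's strong maximum principle \cite{Va}. The second measures how far $h$ falls short of $\lambda$ beyond $s$. We consider three conditions:
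\begin{itemize}
\item[(Z)] $h$ vanishes at some point of $[0,\infty)$;
\item[(K)] $K=\infty$;
\item[(S)] $\int_0^\infty D_\lambda=\infty$ for every $\lambda>0$.
\end{itemize}
They correspond to supersolutions that are constant, almost flat, and shaped like a staircase. None of them holds if $\lambda:=\inf h>0$, because then $K\le2/\sqrt\lambda$ and $D_\lambda=0$.

\begin{theorem}\label{nonex}
Assume that (Z) and (K) fail, and let $\kappa>1/h_*$.
\begin{itemize}
\item[(i)] There are a ball $\Omega$ and a positive $f\in L^1(\Omega)$ with $\Lambda(f)<\kappa$ for which \eqref{pb} has no solution.
\item[(ii)] If (S) fails too, $f$ can be taken bounded, with $\Sob\|f\|_{L^N(\Omega)}<\kappa$. It can also be taken bounded, with $\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}<\kappa$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{alldata}
For every $\Omega$, problem \eqref{pb} has a solution in each of the following cases:
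\begin{itemize}
\item[(i)] (Z) holds and $f\in L^1(\Omega)$;
\item[(ii)] (K) or (S) holds and $f\in L^\infty(\Omega)$;
\item[(iii)] $h$ is Lipschitz on some half-line $[s_0,\infty)$, $\inf h=0$, and $\Lambda(f)<\infty$.
\end{itemize}
\end{theorem}

Case (i) is elementary; see \cite{LOPS} for its analogue for the $1$-Laplacian. Theorems \ref{main}, \ref{nonex} and \ref{alldata} together give the following.

\begin{corollary}\label{best}
Let $c(h)$ be the supremum of the numbers $c\geq0$ such that \eqref{pb} has a solution for every $\Omega$ and every bounded $f\ge0$ with $\|f\|_{L^N(\Omega)}<c$. Then, for every $h$,
\[
c(h)=\begin{cases}+\infty&\text{if (Z), (K) or (S) holds},\\ (\Sob h_*)^{-1}&\text{otherwise.}\end{cases}
\]
In the second case the value is the same if all $f\in L^N(\Omega)$ are allowed. The same statements hold for $L^{N,\infty}(\Omega)$, with $\tilde{\mathcal S}_1$ in place of $\Sob$.
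\end{corollary}

We shall use the following elementary facts. The function $D_\lambda$ is nondecreasing in $\lambda$. If $\int_a^{a+L}h\ge\lambda L$ for all $a>0$, then $D_\lambda\le\lambda L$, as one sees by cutting $[s,t]$ into pieces of length $L$. In particular $D_\lambda$ is bounded for $\lambda<h_*$. Writing
\[
D_\lambda(s)=\sup_{t\ge s}\int_1^t(\lambda-h)-\int_1^s(\lambda-h),
\]
we see that $D_\lambda$ is then locally Lipschitz, with
\begin{equation}\label{Dprime}
h\ge\lambda+D_\lambda'\qquad\text{a.e.}
\end{equation}
If $K<\infty$, then $\int_Ih\ge|I|^2/K^2$ for every interval $I\subset(0,\infty)$ with $|I|\le1$. This gives $h_*\ge K^{-2}$ and, taking $L=\lambda K^2$,
\begin{equation}\label{Dsmall}
D_\lambda\le K^2\lambda^2\qquad\text{for }\lambda\le K^{-2}.
\end{equation}
It also gives $\int_s^bh\ge(b-s)/(2K^2)$ for $b-s\ge1$, and hence
\begin{equation}\label{Klong}
\int_{b-\ell}^b\Big(\int_s^bh\Big)^{-1/2}ds\le K(1+3\sqrt\ell)\qquad\text{for }0<\ell\le b.
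\end{equation}

\subsection{Proof of Theorem \ref{nonex}}
We use radial data on large balls. In the interior of the ball the solution is forced to feel the mean of $h$, and it becomes almost vertical. A thin outer shell then makes it impossible to continue.

Fix $0<\mu<h_*$. Let $F_0$ be a positive Lipschitz function on $[0,1]$ such that
\begin{equation}\label{F0}
\mu\int_t^1F_0(r)r^{N-1}dr\ge1-t^{N-1}\qquad\text{for all }t\in[0,1].
\end{equation}
Let $\eta>0$ satisfy $(1+\eta)^{N-1}\le3/2$ and $NK^2\sqrt\eta\le1$. We set $F=F_0$ on $[0,1]$, and we define $F$ on $(1,1+\eta)$ in one of two ways:
\begin{itemize}
\item[(I)] $F(r)=(1+\eta-r)^{-1/2}$;
\item[(II)] if (S) fails, $F=N/\lambda$, where $0<\lambda\le K^{-2}$ is fixed with $\int_0^\infty D_\lambda<\infty$.
\end{itemize}
We claim that for large $R$ there is no solution of \eqref{pb} with
\begin{equation}\label{data}
\Omega=B_{(1+\eta)R}(0),\qquad f(x)=\frac1RF\Big(\frac{|x|}R\Big).
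\end{equation}

Suppose that solutions exist along a sequence $R\to\infty$. By Lemma \ref{minimal} we may take them radial, $u(x)=U(|x|/R)$. Since $z=\nabla u/\sqrt{1+|\nabla u|^2}$, we can write $z=-\phi(|x|/R)\,x/|x|$ with $|\phi|<1$ a.e. The functions $U$ and $\phi$ depend on $R$. The equation reads
\begin{equation}\label{Q}
Q(r):=r^{N-1}\phi(r)=\int_0^r\rho^{N-1}Fh(U)\,d\rho ,
\end{equation}
where there is no constant of integration because $\phi$ is bounded.

As $h>0$, the function $Q$ is increasing, and $\phi$ is locally absolutely continuous with $0<\phi\le1$. The set $O=\{r\in(0,1+\eta):\phi(r)<1\}$ is open and has full measure. Since $z$ is continuous off the origin, \eqref{pair} shows that the singular part of $DU$ is nonpositive and concentrated on $\{\phi=1\}$. Hence $U$ is strictly decreasing and positive. It is of class $C^1$ on $O$, where
\begin{equation}\label{U}
U'=-\frac{R\phi}{\sqrt{1-\phi^2}} .
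\end{equation}
By Helly's theorem we may assume that $Q$ converges at every point of $[0,1]$ to a nondecreasing function $Q_\infty(r)=r^{N-1}\phi_\infty(r)$.

\begin{lemma}\label{top}
We have $\phi_\infty>0$ on $(0,1]$.
\end{lemma}

\begin{proof}
Suppose that $\phi_\infty(r_0)=0$. Since $Q$ is increasing, $\phi\to0$ uniformly on $I=[r_0/2,r_0]$. For large $R$ we then have $I\subset O$ and $R\phi\le-U'\le2R\phi$ on $I$. Put $b=U(r_0/2)$ and $\ell=b-U(r_0)$, so that $\ell=o(R)$.

By \eqref{Q} there is $c>0$, independent of $R$, such that
\[
(Q^2)'=2r^{2N-2}\phi Fh(U)\ge-\frac cR\,h(U)U'\qquad\text{on }I.
\]
Integrating from $r_0/2$ gives $\phi^2\ge Q^2\ge\frac cR\int_U^bh$, and so $-U'\ge(cR\int_U^bh)^{1/2}$ on $I$. Separating variables and using \eqref{Klong},
\[
\frac{r_0}2\sqrt{cR}\le\int_{b-\ell}^b\Big(\int_s^bh\Big)^{-1/2}ds\le K(1+3\sqrt\ell)=o(\sqrt R),
\]
which is absurd.
\end{proof}

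\begin{lemma}\label{avg}
We have $\phi(1)\to1$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi,\zeta\in C_c^1((0,1))$ with $\psi\ge0$ and $0\le\zeta\le1$. Put $\varphi=\psi r^{N-1}F_0$ and $\beta(p)=\zeta(p)\sqrt{1-p^2}/p$. By \eqref{U}, $\zeta(\phi)=-\beta(\phi)U'/R$ on $O$. The function $\varphi\beta(\phi)$ has compact support in $O$, where $U$ is a local diffeomorphism. Hence \eqref{Q}, \eqref{Dprime} and an integration by parts give
\begin{align*}
\int_0^1\psi Q'\ge\int_0^1\varphi\zeta(\phi)h(U)
&\ge\mu\int_0^1\varphi\zeta(\phi)-\frac1R\int_O\varphi\beta(\phi)\big(D_\mu(U)\big)'\\
&=\mu\int_0^1\varphi\zeta(\phi)+\frac1R\int_OD_\mu(U)\big(\varphi\beta(\phi)\big)'.
\end{align*}
The function $D_\mu$ is bounded. The variation of $\phi=r^{1-N}Q$ on the support of $\psi$ is bounded uniformly in $R$, because $Q$ is monotone and $0\le Q\le1$ there. So the last term tends to zero.

We let $R\to\infty$ and then $\zeta\uparrow\chi_{(0,1)}$. By Lemma \ref{top} we obtain, as measures on $(0,1)$,
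\[
dQ_\infty\ge\mu\,\chi_{\{\phi_\infty<1\}}F_0\,r^{N-1}dr .
\]
Let $t=\sup(\{0\}\cup\{r\in(0,1]:\phi_\infty(r)=1\})$. Then $Q_\infty(t)\ge t^{N-1}$ by monotonicity, and $\phi_\infty<1$ on $(t,1)$. By \eqref{F0},
\[
\phi_\infty(1)=Q_\infty(1)\ge t^{N-1}+\mu\int_t^1F_0r^{N-1}dr\ge1.\qedhere
\]
\end{proof}

\begin{lemma}\label{wall}
In both cases (I) and (II), problem \eqref{pb} with the data \eqref{data} has no solution for large $R$.
\end{lemma}

\begin{proof}
We continue the argument by contradiction. Put $\gamma=\sqrt{1-\phi^2}$ and $J=(1,1+\eta)$. By Lemma \ref{avg}, $\gamma(1)\to0$, and for large $R$ we have $\phi\ge\phi(1)(1+\eta)^{1-N}\ge1/2$ on $J$. By \eqref{Q}, $\phi'\ge Fh(U)-(N-1)$ on $J$. By \eqref{U}, $\gamma'=\phi'U'/R$ on $O$. Thus on $O\cap J$
\begin{equation}\label{gam}
\gamma'\le\frac{|U'|}R\big(N-1-Fh(U)\big),\qquad1\le\frac2R\,\gamma|U'| .
\end{equation}

Let $I$ be a component of $O\cap J$, with left endpoint $\alpha$. Note that $\gamma(\alpha)=0$ unless $\alpha=1$. Put $b=U(\alpha+)$ and $M=\inf_IF$; in both cases $N/M\le K^{-2}$. Integrating the first inequality in \eqref{gam}, we get on $I$
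\begin{equation}\label{gam2}
\gamma\le\gamma(\alpha)+\frac1R\int_U^b(N-1-Mh)\le\gamma(\alpha)+\frac{MD_{N/M}(U)-(b-U)}R .
\end{equation}
Set $e=\gamma(\alpha)+N^2K^2/(MR)$. By \eqref{gam2} and \eqref{Dsmall}, we have $\gamma\le e$ and $b-U\le Re$ on $I$. The second inequality in \eqref{gam} then gives
\begin{equation}\label{len}
|I|\le2e^2=2\Big(\gamma(\alpha)+\frac{N^2K^2}{MR}\Big)^2 .
\end{equation}

\emph{Case (I).} The function $h(U)$ has a positive lower bound, because $U$ is bounded and (Z) fails. Since $F\to\infty$ at $1+\eta$, the function $\phi$ is strictly increasing near $1+\eta$, and so $\phi<1$ there. Hence there is a component $I=(\alpha,1+\eta)$, and for it $M=|I|^{-1/2}$. For large $R$, \eqref{len} yields $|I|^{1/2}\le2\gamma(\alpha)$. So $\gamma(\alpha)>0$, which forces $\alpha=1$. Then $\sqrt\eta\le2\gamma(1)\to0$, a contradiction.

\emph{Case (II).} Here $M=N/\lambda$. By \eqref{len}, a component with $\alpha=1$ has length $o(1)$. On every other component, \eqref{gam2} gives $\gamma\le MD_\lambda(U)/R$, and therefore $|I|\le2MR^{-2}\int_{U(I)}D_\lambda$ by \eqref{gam}. The sets $U(I)$ are disjoint, and $O$ has full measure. Hence
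\[
\eta\le o(1)+\frac{2M}{R^2}\int_0^\infty D_\lambda\longrightarrow0,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
Choose $\mu<h_*$ with $1/\mu<\kappa$. The constant $F_0=N/\mu$ satisfies \eqref{F0}. In case (I), $f$ is the divergence of a radial field of modulus
\[
r^{1-N}\int_0^r\rho^{N-1}F\,d\rho\le\frac1\mu+2\sqrt\eta .
\]
So $\Lambda(f)\le1/\mu+2\sqrt\eta$ by \eqref{green}, and (i) follows for small $\eta$.

In case (II), $f$ is bounded. Its norms in $L^N$ and $L^{N,\infty}$ do not depend on $R$, and the contribution of the shell tends to zero with $\eta$. For $F_0=N/\mu$ we get $\Sob\|f\|_{L^N}\to1/\mu$ as $\eta\to0$. For the other norm take
\[
F_0(r)=\frac{N-1}{\mu(1-\delta^{N-1})\,(r\vee\delta)},\qquad0<\delta<1 .
\]
It satisfies \eqref{F0}, and $\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}}\le[\mu(1-\delta^{N-1})]^{-1}+o(1)$ as $\eta\to0$. Taking $\delta$ and $\eta$ small proves (ii).
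\end{proof}

\begin{remark}
The obstruction is local. Let $B$ be the ball just constructed, let $\overline B\subset\Omega$, and let the datum dominate \eqref{data} on $B$. Then there is no bounded solution in $\Omega$, even in the weaker sense of \cite[Definition 4.1]{GOP}. Its restriction to $B$ would be a supersolution by Lemma \ref{dual}(b), and Lemma \ref{super} would give a solution in $B$.
\end{remark}

\subsection{Proof of Theorem \ref{alldata}}
For bounded data we build a supersolution of revolution. In the next lemma, $c(s)$ is the cosine of its slope angle at height $s$. The supersolution jumps across the intervals where $c=0$.

\begin{lemma}\label{prof}
Let $f\le M$, $\rho_0\ge d>\operatorname{diam}\Omega$ and $0<a<b$. Let $c:[a,b]\to[0,1]$ be continuous, with $c<1$ on $[a,b)$, and of class $C^1$ with bounded derivative on $\{c>0\}$. Assume that
\[
d<\int_a^b\frac{c}{\sqrt{1-c^2}}<\infty,\qquad c'+\frac{\sqrt{1-c^2}}{2\rho_0}\ge Mh\quad\text{on }\{c>0\}.
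\]
Then \eqref{pb} has a supersolution.
\end{lemma}

\begin{proof}
Put $\rho(s)=\rho_0+\int_s^bc/\sqrt{1-c^2}$. For $r\in(\rho_0,\rho_0+d)$ let $U(r)=\max\{s:\rho(s)=r\}$, which is a decreasing function with values in $(a,b)$. Since $c=0$ on every interval where $\rho$ is constant, $c(U)$ is continuous.

The relatively closed set $Z=\{c(U)=0\}$ consists of critical values of the $C^1$ function $\rho$, so $|Z|=0$. Off $Z$, the function $U$ is $C^1$ and $U'=-\phi/c(U)$, where $\phi=\sqrt{1-c(U)^2}$. The function $\phi$ is continuous, equals $1$ on $Z$, and satisfies $\phi'=c'(U)$ off $Z$. Hence it is Lipschitz.

After a translation, $\Omega\subset\{\rho_0<|x|<\rho_0+d\}$. Set $w=U(|x|)\in X$ and $z=-\phi(|x|)x/|x|$. Then $z=\nabla w/\sqrt{1+|\nabla w|^2}$ a.e. The measure $D^sw$ is concentrated on $\{|x|\in Z\}$, where its direction is $-x/|x|=z$. So \eqref{pair} holds for $w$. Finally,
\[
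-\dive z=c'(w)+\frac{(N-1)\phi}{|x|}\ge Mh(w)\ge h(w)f\qquad\text{a.e.},
\]
and Lemma \ref{dual}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldata}]
By Lemma \ref{super} it suffices to find a supersolution. If $h(s)=0$, the constant $s$ is one, which proves (i). From now on we assume that (Z) fails.

\emph{Proof of (ii).} Fix $M>0$ with $f\le M$, and fix $d>\operatorname{diam}\Omega$. Suppose first that $K=\infty$. In the integral defining $K$, the points $s$ with $M\int_s^bh>1/2$ contribute at most $\sqrt{2M}$. So there are $0<a<b$ with
\[
M\int_a^bh\le\frac12,\qquad\int_a^b\Big(\int_s^bh\Big)^{-1/2}ds>2d\sqrt{2M}.
\]
Take $c(s)=1-M\int_s^bh$ and $\rho_0=d$. Then $c'=Mh$ and
\[
\frac12\Big(2M\int_s^bh\Big)^{-1/2}\le\frac c{\sqrt{1-c^2}}\le\Big(M\int_s^bh\Big)^{-1/2}.
\]
The right-hand side is integrable because $h(b)>0$, so Lemma \ref{prof} applies.

Suppose now that $K<\infty$ and (S) holds. By \eqref{Dsmall} we can fix $\lambda>0$ so small that $MD_\lambda\le1/2$ and $\rho_0:=1/(4M\lambda)\ge d$. Take $a=1$ and
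\[
c(s)=M\max_{s\le t\le b}\int_s^t(\lambda-h).
\]
Then $0\le c\le1/2$. On $\{c>0\}$ we have $c'=M(h-\lambda)$ and $\sqrt{1-c^2}/(2\rho_0)\ge M\lambda$. By monotone convergence, $\int_1^bc\to M\int_1^\infty D_\lambda=\infty$ as $b\to\infty$. So Lemma \ref{prof} applies for large $b$.

\emph{Proof of (iii).} We may assume that $\Lambda:=\Lambda(f)>0$. Let $L>0$ be a Lipschitz constant of $h$ on $[s_0,\infty)$, and put $\ell=1/(4\Lambda L)$. Since $\inf h=0$ and (Z) fails, there are arbitrarily large $b$ for which $\varepsilon:=h(b)$ is arbitrarily small. Take such a $b$ with $a:=b-\ell>s_0$ and $4\Lambda\varepsilon\le1$. Let $w$ be the minimizer of \eqref{obst}.

For $0<t<\ell$ put $\sigma(t)=2\Lambda(\varepsilon+L(\ell-t))\le1$. Then $h(a+w)\le\sigma(t)/(2\Lambda)$ on $\{w>t\}$. Let $T=(w-t)^+\wedge\delta$. By \eqref{low}, \eqref{cut}, \eqref{viw} with $v=w-T$, and \eqref{sob},
\[
\sigma\|T\|-\sigma^2\big(m(t)-m(t+\delta)\big)\le\A(T)\le\A(w)-\A(w-T)\le\into h(a+w)fT\le\frac\sigma2\|T\| .
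\]
Hence
\[
\delta\,m(t+\delta)^{1-1/N}\le\Sob\|T\|\le2\Sob\sigma(t)\big(m(t)-m(t+\delta)\big).
\]
Suppose that $\|w\|_{L^\infty(\Omega)}=\ell$. Letting $\delta\to0$ gives $-(m^{1/N})'\ge1/(2N\Sob\sigma)$ a.e.\ in $(0,\ell)$. Since $m$ is monotone,
\[
|\Omega|^{1/N}\ge\frac1{4N\Sob\Lambda L}\log\Big(1+\frac{L\ell}\varepsilon\Big).
\]
This is false for small $\varepsilon$, and \eqref{crit} gives a supersolution.
\end{proof}

\section{Consequences, examples and remarks}\label{s6}

\subsection{A necessary and sufficient condition, and the equality case}

\begin{corollary}
Let $0\le f\in L^N(\Omega)$.
\begin{itemize}
\item[(i)] Assume that $h(s)>h_*$ for all $s\ge0$, as happens if $h$ is strictly decreasing. Then \eqref{pb} has a solution if and only if $\Lambda(f)<1/h_*$.
\item[(ii)] Assume that $\|f\|_{L^N(\Omega)}=(\Sob h_*)^{-1}$ and that $f$ is not a multiple of the characteristic function of a ball. Then \eqref{pb} has a solution.
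\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $f\not\equiv0$. We first recall why the supremum $\Lambda(f)$ is attained. For a maximizing sequence $E_n$, the functions $\chi_{E_n}/P(E_n)$ converge, along a subsequence, in $L^1$ and weakly in $L^{N/(N-1)}$. The limit $v\ge0$ satisfies $\|v\|\le1$ and $\into fv=\Lambda(f)$. By the coarea formula, some set $E=\{v>t\}$ satisfies $\int_Ef=\Lambda(f)P(E)>0$.

In (i), sufficiency is Theorem \ref{main}. Conversely, if $u$ is a solution, then \eqref{vi} with $v=u+\chi_E$ gives
\[
h_*\Lambda(f)P(E)=h_*\int_Ef<\int_Eh(u)f\le P(E).
\]

In (ii), the equality $\Lambda(f)=\Sob\|f\|_{L^N(\Omega)}$ would force equality in the H\"older and isoperimetric inequalities on $E$. Then $E$ would be a ball and $f$ a multiple of $\chi_E$. So $\Lambda(f)<1/h_*$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Examples}

\begin{example}
For $h(s)=2+\sin s$, condition \eqref{old} asks for $\Sob\|f\|_{L^N}<1/3$. The best constant is $1/2$. In particular, $h(\infty)$ cannot be replaced by $\liminf_{s\to\infty}h(s)=1$.
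\end{example}

\begin{example}
Let $h(s)=e^{1/s}+s(\sin\sqrt s)^+$. This function exceeds every power at the origin, and $\frac1s\int_1^sh\to\infty$. However $h_*=1$. So \eqref{pb} has a solution whenever $\Lambda(f)<1$, and this constant is the best possible. The datum need not belong to $L^{N,\infty}(\Omega)$: a small multiple of $|x_1|^{-\theta}$ is allowed for every $0<\theta<1$, since it is the divergence of a small bounded field.
\end{example}

\begin{example}
Let $h(s)=e^{-s}+|\sin s|^{1/2}$, so that $h_*=\frac1\pi\int_0^\pi\sqrt{\sin s}\,ds$. Conditions (Z) and (K) fail, because $\int_s^bh\ge c(b-s)^{3/2}$ for $b-s\le1$. Condition (S) holds, because for each $\lambda>0$ we have $h\le\lambda/2$ on infinitely many disjoint intervals of a fixed length. Thus every bounded datum is admissible, however large. Among all integrable data, the best constant in \eqref{cond} is nevertheless $1/h_*$. So boundedness cannot be dropped from Theorem \ref{alldata}(ii) under (S).
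\end{example}

\begin{remark}\label{open}
For unbounded data, the best constant in \eqref{cond} is $1/h_*$ when (Z) and (K) fail. It is infinite when (Z) holds, when $h_*=0$, and when $h$ is Lipschitz near infinity with $\inf h=0$. We have not determined it in the remaining case, where $h$ is positive and not Lipschitz near infinity, $h_*>0$ and $K=\infty$. In that case, and also when only (S) holds, we have not determined the best constant for unbounded data measured in $L^N$ or $L^{N,\infty}$ either.
\end{remark}

\end{document}
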